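\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MTA}{Theorem A}
\newtheorem*{MTB}{Theorem B}
\newtheorem*{MTC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the structure theorem for the cut locus
of a closed subset of a Finsler surface
\footnote{Mathematics Subject Classification (2020): 53C60, 53C22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem of Tanaka and Sabau for the
cut locus of a closed subset of a Finsler surface, and of their theorems on
the differentiability and the level sets of the distance function. One
Lipschitz map, borrowed from the theory of Hamilton--Jacobi equations, joins
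nearby cut points by short curves in the cut locus. Hence, in every
dimension, the components of the cut locus are rectifiably connected and its
intrinsic and induced topologies agree. The rest of the structure theorem
follows by plane topology. Its completeness assertion needs a correction,
which we make.
\end{abstract}

\section{Introduction}

When a fire spreads from a region $N$ in a steady wind, its arrival time is
a Finslerian distance from $N$, and the places where its rays collide or
focus form the cut locus of $N$. This set can be complicated: even the cut
locus of a point on a Riemannian surface need not be triangulable
(\cite{GS}). On surfaces it is nevertheless tree-like. Its metric structure
was studied by Hebda (\cite{H}) and Itoh (\cite{I}) for a point of a
Riemannian surface, and by Shiohama and Tanaka (\cite{ShT}) for a compact
subset of an Alexandrov surface.

Tanaka and Sabau (\cite{TS}, \cite{ST}) treated an arbitrary closed subset of
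a Finsler surface. They construct arcs in the cut locus by dividing discs
into sectors, prove that these arcs have one-sided tangents, estimate their
lengths by comparison with the distance from a point, and then compare the
two topologies by integrating along them. Tanaka (\cite{T}) extended the
theory to almost distance functions. Miura and Tanaka (\cite{MT}) found the
optimal regularity of the arcs of non-differentiable points, using an implicit
function theorem and a sector decomposition.

A different method comes from Hamilton--Jacobi equations. Cannarsa and Cheng
(\cite{CC}) showed that singularities propagate along the Lipschitz curves
traced by the maximizers in the positive Lax--Oleinik operator. With these
maximizers, Cannarsa, Cheng and Fathi (\cite{CCF1}, \cite{CCF2}) proved the
local contractibility of singular sets and cut loci for Tonelli Hamiltonians,
and applied it to Riemannian distance functions.

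In the present paper we observe that their construction also controls
\emph{length}. The curves it produces are Lipschitz and short from the start.
So the construction of arcs from sectors, the study of tangents and the length
estimates, which fill Sections 3--7 of \cite{TS}, can all be omitted. We carry
out the construction directly for a Finsler metric, and use no result of the
papers cited above.

\medskip

Throughout, $(M,F)$ is a connected, forward complete Finsler manifold with
distance $d$, and $N$ is a non-empty closed subset. As in \cite{TS}, the
distance from $N$ is defined as a minimum,
$$d_N(y):=\min\{d(q,y)\mid q\in N\},$$
so it is understood to be attained. This is automatic if $N$ is compact or if
$M$ is also backward complete. An $N$-\emph{segment} is a unit speed geodesic
$\gamma:[0,l]\to M$ with $d_N(\gamma(t))=t$ for all $t$. By the Hopf--Rinow
theorem, one ends at each point of $M\setminus N$. The terminal points of the
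non-constant $N$-segments that cannot be prolonged as $N$-segments are the
\emph{cut points}, and they form the \emph{cut locus}
$C_N\subset M\setminus N$.

\begin{MTA}
In any dimension, $d_N$ is differentiable at $q\in M\setminus N$ precisely
when only one $N$-segment ends at $q$.
\end{MTA}

A \emph{Jordan arc} is an injective continuous image of an interval. A space
is a \emph{tree} if any two of its points are the ends of exactly one Jordan
arc in it, and a \emph{local tree} if its topology has a base of trees. For
$x,y\in C_N$, the \emph{intrinsic distance} $\delta(x,y)\in[0,\infty]$ is the
infimum of the lengths of the curves in $C_N$ from $x$ to $y$. Using only
Jordan arcs gives the same value, because the image of a rectifiable curve
contains a shortest curve with the same ends, and that is a Jordan arc. On a
surface, the $N$-segments to a cut point $x$ divide a small disc about $x$
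into \emph{sectors} (see Section \ref{sec5}), and $x$ is an \emph{endpoint} if
there is exactly one sector. The main theorem is the following.

\begin{MTB}
Suppose that $\dim M=2$.
\begin{enumerate}
\item $C_N$ is a local tree, and any two points of one connected component of
$C_N$ are joined by a rectifiable Jordan arc in $C_N$.
\item The topology defined by $\delta$ is the topology of $C_N$ as a subset
of $M$.
\item A forward Cauchy sequence of $(C_N,\delta)$ converges in $(C_N,\delta)$,
unless it converges in $M$ to a point of $N$. In particular, $(C_N,\delta)$ is
forward complete if $\inf_{C_N}d_N>0$.
\item The set of cut points that are not endpoints is a union of countably
many rectifiable Jordan arcs.
\end{enumerate}
\end{MTB}

\begin{MTC}
Suppose that $\dim M=2$. There is a null set
$\mathcal E\subset[0,\sup d_N)$ such that the following hold for every
$t\in(0,\sup d_N)\setminus\mathcal E$.
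\begin{enumerate}
\item $d_N^{-1}(t)$ is a locally finite disjoint union of open arcs and
circles. If $N$ is compact, it is a finite disjoint union of circles.
\item At most two $N$-segments end at each point of $d_N^{-1}(t)$.
\end{enumerate}
\end{MTC}

\begin{remark}
These are Theorems A, B and C of \cite{TS}, except that completeness is
asserted there without the exception in B(3). In that form it is false. If $N$
is the union of the two axes of the Euclidean plane, then
$C_N=\{(a,b)\mid |a|=|b|>0\}$, and the $\delta$-Cauchy sequence $(1/k,1/k)$ has
no limit in $C_N$. We claim no priority for the correction: to our
recollection, the journal version \cite{ST} adds the hypothesis
$\inf_{C_N}d_N>0$. Notice also that in B(4), here as in \cite{TS}, an isolated
cut point such as the center of a round circle has to count as a degenerate
arc.
\end{remark}

We need only the following basic facts of Finsler geometry (see \cite{BCS},
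\cite{S}). Let $g_v$ be the fundamental tensor at a vector $v\neq0$, and put
$v^\flat:=g_v(v,\cdot)$ and $0^\flat:=0$. Distinct unit vectors $v,w$ at one
point satisfy the fundamental inequality
\begin{equation}\label{fund}
v^\flat(w)<1=v^\flat(v).
\end{equation}
Hence the positively homogeneous map $v\mapsto v^\flat$ is injective. Shortest
curves are geodesics, and so have no corners. Conversely, all sufficiently
short geodesics near a given point are shortest curves. In a chart, $d$ is
locally comparable with the Euclidean distance, so $d_N$ is locally Lipschitz.

Finally, let $\gamma_v$ denote the geodesic with $\dot\gamma_v(0)=v$. The map
$v\mapsto\gamma_v(-1)$ is $C^1$ on a neighborhood of the zero section of $TM$
and smooth off the zero section. In a chart it satisfies
$\gamma_v(-1)=y-v+o(|v|)$ for $v\in T_yM$. This is Whitehead's theorem on the
exponential map, applied to the reversed metric $F(-v)$.

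\section{The distance function in a chart}\label{sec2}

In this section and the next, the dimension is arbitrary. We write $u:=d_N$.
For $y\notin N$, let $V(y)\neq\emptyset$ be the set of terminal velocities of
the $N$-segments to $y$. Since shortest curves have no corners, we have:
\begin{itemize}
\item[(S1)] If $y$ is an interior point of an $N$-segment $\gamma$, then every
$N$-segment to $y$ is part of $\gamma$. Thus the cut points are the points of
$M\setminus N$ that are interior to no $N$-segment, and a point with two
$N$-segments is a cut point.
\end{itemize}
Let $w$ be a unit vector at $y$, let $0<s<u(y)$, and suppose that
$\gamma_w(-s)$ is defined. Then
\begin{equation}\label{crit}
w\in V(y)\iff u(\gamma_w(-s))=u(y)-s .
\end{equation}
Indeed, if the equality holds, an $N$-segment to $\gamma_w(-s)$ followed by
$\gamma_w|_{[-s,0]}$ is a shortest curve from $N$ to $y$. The converse is
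clear. Fixing a small $s$ in \eqref{crit}, we get:
\begin{itemize}
\item[(S2)] If $y_k\to y\notin N$ and $w_k\in V(y_k)$, then a subsequence of
$\{w_k\}$ converges to an element of $V(y)$.
\end{itemize}

Fix $o\in M\setminus N$ and a chart with origin $o$. By the inverse function
theorem, for $x,y$ in a neighborhood $U$ of $o$ there is a unique small vector
$v=v(x,y)\in T_yM$ with $\gamma_v(-1)=x$. It is $C^1$ in $(x,y)$ and smooth for
$x\ne y$. On the diagonal, $v=0$ and $\partial_yv$ is the identity matrix $I$.
For small $U$ we have $d(x,y)=F(v(x,y))$, which is smooth for $x\neq y$. The
first variation formula reads
\begin{equation}\label{first}
\partial_yE(x,y)=v(x,y)^\flat,\qquad\text{where } E(x,y):=\tfrac12d(x,y)^2 .
\end{equation}

The next lemma contains all the analysis we need. Its first part is the
well-known semiconcavity of $u$, from which Theorem A follows in the usual way
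(compare \cite{CS}).

\begin{lemma}\label{local}
There are a closed coordinate ball $B\subset U\setminus N$ centered at $o$ and
constants $K,\kappa>0$ such that $u$ is $K$-Lipschitz on $B$ and the following
hold.
\begin{enumerate}
\item For $y,z\in B$ and $w\in V(y)$,
\begin{equation}\label{support}
u(z)\le u(y)+w^\flat(z-y)+K|z-y|^2 .
\end{equation}
In particular, $u-K|\cdot|^2$ is concave on $B$.
\item On $B\times B$, the function $E(x,y)-2\kappa|y|^2$ is convex in $y$, and
$\partial_yE(x,y)$ is $K$-Lipschitz in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a small $r\in(0,u(o))$, and take $B$ so small that $u>r$ on $B$ and
$d\le r/2$ on $B\times B$. The point $x:=\gamma_w(-r)$ satisfies
$u(y)=u(x)+d(x,y)$, so
$$u(z)-u(y)\le d(x,z)-d(x,y).$$
All such $x$ lie in a compact subset of $U$ and satisfy $d(x,\cdot)\ge r/2$ on
$B$. Hence the second derivatives of $d(x,\cdot)$ on $B$ are uniformly bounded.
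Its differential at $y$ is $w^\flat$ by \eqref{first}, and Taylor's formula
gives \eqref{support}. Thus $u-K|\cdot|^2$ is touched at each point of $B$ by
an affine majorant, so it is concave.

(2) The derivative of $v^\flat$ with respect to $v$ is $g_v$. Its derivative
with respect to the base point is $O(|v|)$, by homogeneity. For $x\ne y$,
\eqref{first} therefore gives
$$\partial_y^2E=g_v\,\partial_yv+O(|v|),\qquad
\partial_x\partial_yE=g_v\,\partial_xv .$$
The matrices $g_v$ are homogeneous of degree zero in $v$, so near $o$ they are
bounded and uniformly positive definite. Moreover $v\to0$ and
$\partial_yv\to I$ as $x,y\to o$. After shrinking $B$ and enlarging $K$, we get
$\partial_y^2E\ge4\kappa I$ and $|\partial_x\partial_yE|\le K$ for $x\ne y$,
with some $\kappa>0$. Since $\partial_yE$ is continuous at $x=y$ too, (2)
follows by integration along line segments.
\end{proof}

\begin{proof}[Proof of Theorem A]
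Take $o=q$. If $u$ is differentiable at $o$, then \eqref{support} forces
\begin{equation}\label{du}
du_o=w^\flat\qquad\text{for every } w\in V(o),
\end{equation}
so $V(o)$ has only one element. Conversely, let $V(o)=\{w\}$ and choose
$w_z\in V(z)$ for $z\in B$. Two applications of \eqref{support} give
$$w_z^\flat(z)-K|z|^2\le u(z)-u(o)\le w^\flat(z)+K|z|^2 .$$
By (S2), $w_z\to w$ as $z\to o$. Hence $u$ is differentiable at $o$.
\end{proof}

\section{Nearby cut points are joined by short curves}\label{sec3}

We keep the notation of Lemma \ref{local}. For $0<t<\min_Bu$, put
$$A_t:=\{\gamma_w(-t)\mid y\in B,\ w\in V(y)\}.$$
This set is compact by (S2), and it is disjoint from $C_N$ by (S1). The map $P$
below is the Lax--Oleinik maximizer of \cite{CC}, and the compactness of $A_t$
plays the role of the semicontinuity of the cut time in \cite{CCF2}.

\begin{lemma}\label{key}
There are $t_0\in(0,\min_Bu)$ and a Lipschitz map $(t,x)\mapsto P(t,x)\in B$,
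defined for $0\le t\le t_0$ and $|x|\le t_0$, such that $P(0,x)=x$ and
$$P(t,x)\in C_N\qquad\text{whenever } t>0\text{ and }x\notin A_t .$$
\end{lemma}

\begin{proof}
For $x\in B$ and $0\le t\le\kappa/K$, consider the function
$$\Phi(y):=E(x,y)-t\,u(y),\qquad y\in B.$$
By Lemma \ref{local}, $\Phi-\kappa|\cdot|^2$ is convex. So $\Phi$ has a unique
minimum point $y=:P(t,x)$, and $\Phi(z)\ge\Phi(y)+\kappa|z-y|^2$ for $z\in B$.
Clearly $P(0,x)=x$. Let $\Phi'$ and $y'$ correspond to another pair $(t',x')$.
Adding the two inequalities, as is usual for proximal maps, we get
$$2\kappa|y-y'|^2\le(\Phi-\Phi')(y')-(\Phi-\Phi')(y)
\le K\bigl(|x-x'|+|t-t'|\bigr)|y-y'| .$$
Thus $P$ is Lipschitz. Choose $t_0$ so small that $P(t,x)$ is defined and
interior to $B$ when $t,|x|\le t_0$.

Suppose that $t>0$ and that $y=P(t,x)$ is not a cut point. Then $V(y)$ has a
single element $w$, and $du_y=w^\flat$ by Theorem A and \eqref{du}. By
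\eqref{first}, the equation $d\Phi_y=0$ says that $v(x,y)^\flat=(tw)^\flat$.
Hence $v(x,y)=tw$, that is, $x=\gamma_w(-t)\in A_t$.
\end{proof}

\begin{theorem}\label{short}
The following hold in any dimension.
\begin{enumerate}
\item Let $o\in C_N$ and $\varepsilon>0$. Every cut point close enough to $o$
is joined to $o$ by a Lipschitz curve in $C_N$ whose length in either direction
is less than $\varepsilon$.
\item The topology defined by $\delta$ is the topology of $C_N$ as a subset
of $M$.
\item If $O\subset M$ is open, then each component of $C_N\cap O$ is open in
$C_N$, and any two of its points are joined within it by a rectifiable Jordan
arc.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $t\in(0,t_0]$. Since $A_t$ is compact and $o\notin A_t$, it misses the ball
$\{|x|<\rho\}$ for some $\rho\in(0,t)$. For a cut point $x$ in this ball,
consider the image under $P$ of the polygonal path
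$$(0,o)\longrightarrow(t,o)\longrightarrow(t,x)\longrightarrow(0,x).$$
This curve runs from $o$ to $x$. It lies in $C_N$ by Lemma \ref{key}, because
the cut points $o$ and $x$ belong to no $A_s$, and the line segment between them
misses $A_t$. The polygonal path has length at most $3t$. So the length of its
image, in either direction, is at most $Ct$ with $C$ independent of $t$ and $x$.
Taking $t$ small proves (1).

Claim (2) follows from (1) and $d\le\delta$. For (3), call two points
equivalent if a Lipschitz curve in $C_N\cap O$ joins them. The equivalence
classes are connected, and they are open in $C_N$ by (1). Hence they are the
components.
\end{proof}

\section{The local tree property and completeness}\label{sec4}

From now on $\dim M=2$. Theorem \ref{short} contains Theorem B(2) and, with
$O=M$, the second half of Theorem B(1). For the first half we exclude small
loops by the classical argument, as in \cite{TS}.

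\begin{proof}[Proof of Theorem B(1)]
Let $D\subset M\setminus N$ be an open coordinate disc and $T$ a component of
$C_N\cap D$. By Theorem \ref{short}(3), such sets $T$ form a base of $C_N$, and
any two points of $T$ are joined by a rectifiable Jordan arc in $T$. If two
different arcs in $T$ had the same ends, then $T$ would contain a Jordan curve.
An $N$-segment to a point inside this curve starts outside $D$, so one of its
interior points would lie on the curve. This contradicts (S1). Hence $T$ is a
tree.
\end{proof}

The cut locus need not be closed in $M\setminus N$, but it is closed along
curves.

\begin{lemma}\label{closed}
If $c:[0,1]\to M\setminus N$ is continuous and $c[0,1)\subset C_N$, then
$c(1)\in C_N$.
\end{lemma}

\begin{proof}
Otherwise $c(1)$ is interior to an $N$-segment $\gamma$. Choose coordinates
$(a,b)$ centered at $c(1)$, whose range contains $[-1,1]^2$, such that
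$[-1,1]\times\{0\}$ is a piece of the interior of $\gamma$, traversed from left
to right. After discarding an initial part of $c$, we may assume that $c$ stays
in $(-1,1)^2$. By (S1), $c[0,1)$ misses the axis $b=0$, so we may assume that
it lies in $\{b>0\}$.

For small $\eta>0$ let $\beta_\eta$ be an $N$-segment to $(1,\eta)$. By (S1)
and (S2), its terminal velocity tends to the velocity of $\gamma$ at $(1,0)$ as
$\eta\to0$. So a final piece of $\beta_\eta$ is a graph $b=h_\eta(a)$,
$|a|\le1$, and $h_\eta\to0$ uniformly. If $h_\eta$ had a zero, the two geodesics
would coincide by (S1), whereas $h_\eta(1)=\eta$. Hence $h_\eta>0$.

Thus $c(1)$ lies below the graph, while $c(0)$ lies above it for small $\eta$.
So some cut point $c(s)$, $s<1$, is an interior point of $\beta_\eta$. This
contradicts (S1).
\end{proof}

\begin{proof}[Proof of Theorem B(3)]
Since $d\le\delta$, a forward Cauchy sequence $\{x_k\}$ of $(C_N,\delta)$
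converges in $M$ to some point $q$. Suppose that $q\notin N$. Choose a
subsequence with $\delta(x_{k_j},x_{k_{j+1}})<2^{-j}$, and join its consecutive
terms by curves in $C_N$ of length less than $2^{-j}$. Together they form a
curve $c:[0,1)\to C_N$ with $c(s)\to q$ as $s\to1$. By Lemma \ref{closed},
$q\in C_N$. By Theorem \ref{short}(2), $x_k\to q$ with respect to $\delta$.
\end{proof}

\section{Sectors and Jordan arcs in the cut locus}\label{sec5}

Let $x\in C_N$, and let $S_xM$ be the circle of unit vectors at $x$. For small
$r\in(0,u(x))$, the map $(s,w)\mapsto\gamma_w(-s)$ on $[0,r]\times S_xM$ gives
polar coordinates on the closure of the disc
$D:=\{z\mid d(z,x)<r\}\subset M\setminus N$. The $N$-segments to $x$ meet $D$
in the radii with $w\in V(x)$, and $x$ is the only cut point on these radii.
The components of their complement in $D$ are the \emph{sectors} at $x$. They
correspond to the components of $S_xM\setminus V(x)$. So their number does not
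change if $D$ is replaced by another neighborhood that is star-shaped in these
coordinates, such as a small strongly convex ball as used in \cite{TS}.

The next two lemmas are versions of Lemma 3.2 of \cite{TS} and of a step in the
proof of Lemma 7.11 there.

\begin{lemma}\label{sector}
If $x$ has at least two sectors, then each sector $W$ contains cut points
arbitrarily close to $x$.
\end{lemma}

\begin{proof}
The sector is bounded by two radii with distinct directions
$w_1,w_2\in V(x)$. For $0<\rho<r/2$ let $\sigma_\rho$ be the closed arc
$\{s=\rho\}$ of $\overline W$. Let $y\in\sigma_\rho$ and $w\in V(y)$. The curve
$\gamma_w|_{[-r/2,0]}$ stays in $D$ by the triangle inequality. By (S1), if it
meets a bounding radius, it is contained in that radius. Hence
$\gamma_w(-r/2)\in\overline W$. By (S2), the only possible limits of such
vectors $w$ as $\rho\to0$ are therefore $w_1$ and $w_2$.

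Take disjoint open neighborhoods $O_1,O_2$ of $w_1,w_2$ in $TM$. For small
$\rho$ we have $V(y)\subset O_1\cup O_2$ for all $y\in\sigma_\rho$. The two
sets $\{y\in\sigma_\rho\mid V(y)\subset O_i\}$ are disjoint, they are open in
$\sigma_\rho$ by (S2), and each contains an end of $\sigma_\rho$. So some
interior point of $\sigma_\rho$ lies in neither. It has two $N$-segments, and
is thus a cut point in $W$.
\end{proof}

\begin{lemma}\label{interior}
If $x$ is an interior point of a Jordan arc $\alpha\subset C_N$, then $x$ has
at least two sectors.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is compact and lies in $D$. If the claim fails,
both halves of $\alpha\setminus\{x\}$ lie in one sector $W$. Join them by an
arc $\sigma\subset W$, shortened so that it meets $\alpha$ only at its ends.
Then $\sigma$ and a part of $\alpha$ form a Jordan curve in $D$ through $x$.

Take points $y_k\to x$ inside this curve. An $N$-segment to $y_k$ cannot meet
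$\alpha$, so it passes through some $z_k\in\sigma$, and
$u(y_k)=u(z_k)+d(z_k,y_k)$. In the limit, $u(x)=u(z)+d(z,x)$ for some
$z\in\sigma$. By \eqref{crit}, $z$ lies on an $N$-segment to $x$. This
contradicts $z\in W$.
\end{proof}

\begin{theorem}\label{arcs}
There are countably many compact rectifiable Jordan arcs $c_j$ in $C_N$ such
that the union of their interiors is the set of cut points with at least two
sectors.
\end{theorem}

\begin{proof}
Choose a countable base of $C_N$ from the trees $T$ in the proof of Theorem
B(1), and a countable dense set $Q\subset C_N$. Let the $c_j$ be the arcs that
join two distinct points of $Q\cap T$ within a tree $T$ of this base. Their
interior points have at least two sectors by Lemma \ref{interior}.

Conversely, let $x$ have two sectors $W\ne W'$, and take $T$ in the base with
$x\in T\subset D$. By Lemma \ref{sector}, the open subsets $T\cap W$ and
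$T\cap W'$ of $C_N$ are non-empty, so each contains a point of $Q$. The arc in
$T$ between these two points must meet an $N$-segment to $x$, and it can do so
only at $x$.
\end{proof}

A cut point $x$ with no sector satisfies $C_N\cap D=\{x\}$. Such points are
isolated in $C_N$, so there are only countably many. Together with Theorem
\ref{arcs}, this proves Theorem B(4) and completes the proof of Theorem B.

\section{Level sets and the proof of Theorem C}\label{sec6}

We first count points by a standard argument for convex functions (compare
\cite{Z}). Then, following \cite{ShT} and \cite{TS}, we apply the one-variable
Sard theorem along the arcs $c_j$.

\begin{lemma}\label{triple}
Only countably many points have three or more $N$-segments.
\end{lemma}

\begin{proof}
It suffices to count such points in a ball $B$ as in Lemma \ref{local}.
Identify covectors with vectors of $\mathbb R^2$, and let $G(y)$ be the convex
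hull of $\{w^\flat\mid w\in V(y)\}$. Inequality \eqref{support} persists under
convex combinations. Adding two instances of it, we get
$$(p-p')\cdot(y-y')\le2K|y-y'|^2\qquad\text{for } p\in G(y),\ p'\in G(y').$$
Hence the translates $G(y)-3Ky$, $y\in B$, are pairwise disjoint. By
\eqref{fund}, none of the covectors of three distinct unit vectors lies between
the other two. So $G(y)$ has interior points if $y$ has three $N$-segments, and
this can happen for only countably many $y$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Parametrize the arcs $c_j$ by length, so that $c_j$ and $f_j:=u\circ c_j$ are
Lipschitz. Let $Z_j$ be the set of parameters at which $c_j$ or $f_j$ is not
differentiable, or $f_j'=0$. The outer measure of $f_j(Z_j)$ is at most
$\int_{Z_j}|f_j'|=0$. Let $\mathcal E$ consist of the numbers in $[0,\sup u)$
that lie in some $f_j(Z_j)$ or are values of $u$ at the points of Lemma
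\ref{triple}. This is a null set, and (2) holds.

Let $t\in(0,\sup u)\setminus\mathcal E$ and $u(q)=t$. We claim that some
$e\in T_qM$ satisfies $w^\flat(e)=1$ for all $w\in V(q)$. If $V(q)=\{w\}$, take
$e=w$. Otherwise $q$ has exactly two $N$-segments, and hence two sectors. By
Theorem \ref{arcs}, $q=c_j(s)$ for an interior parameter $s$, and
$s\notin Z_j$. For $w\in V(q)$ and small $h$ of either sign, \eqref{support}
gives
$$f_j(s+h)-f_j(s)\le h\,w^\flat(\dot c_j(s))+o(|h|).$$
So $w^\flat(\dot c_j(s))=f_j'(s)\ne0$, and we take $e=\dot c_j(s)/f_j'(s)$.

Choose coordinates $(a,b)$ centered at $q$ with $e=\partial/\partial b$. By
(S2), $w^\flat(e)>2/3$ for all $w\in V(y)$ when $y$ is near $q$. By
\eqref{support}, $u(y)-u(y-he)\ge h/2$ for all such $y$ and all small $h>0$.
Thus, near $q$, the Lipschitz function $u$ increases in $b$ at rate at least
$1/2$. So in a small rectangle about $q$, the set $u^{-1}(t)$ is the graph of a
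Lipschitz function of $a$.

The closed set $u^{-1}(t)$ is therefore a one-dimensional submanifold without
boundary. Its components are open arcs or circles, and each point of $M$ has a
neighborhood meeting at most one of them. If $N$ is compact, then $u^{-1}(t)$
is forward bounded, hence compact by the Hopf--Rinow theorem, and it consists
of finitely many circles.
\end{proof}

\begin{thebibliography}{CCF2}

\bibitem[BCS]{BCS} D.~Bao, S.-S.~Chern and Z.~Shen, \emph{An Introduction to
Riemann--Finsler Geometry}, Graduate Texts in Math. 200, Springer, 2000.

\bibitem[CC]{CC} P.~Cannarsa and W.~Cheng, Generalized characteristics and
Lax--Oleinik operators: global theory, \emph{Calc. Var. Partial Differential
Equations} 56 (2017); arXiv:1605.07581.

\bibitem[CCF1]{CCF1} P.~Cannarsa, W.~Cheng and A.~Fathi, On the topology of
the set of singularities of a solution to the Hamilton--Jacobi equation,
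\emph{C. R. Math. Acad. Sci. Paris} 355 (2017), 176--180.

\bibitem[CCF2]{CCF2} P.~Cannarsa, W.~Cheng and A.~Fathi, Singularities of
solutions of time dependent Hamilton--Jacobi equations. Applications to
Riemannian geometry, \emph{Publ. Math. IH\'ES} 133 (2021); arXiv:1912.04863.

\bibitem[CS]{CS} P.~Cannarsa and C.~Sinestrari, \emph{Semiconcave Functions,
Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem[GS]{GS} H.~Gluck and D.~Singer, Scattering of geodesic fields, I,
\emph{Ann. of Math.} 108 (1978), 347--372.

\bibitem[H]{H} J.~J.~Hebda, Metric structure of cut loci in surfaces and
Ambrose's problem, \emph{J. Differential Geom.} 40 (1994), 621--642.

\bibitem[I]{I} J.~Itoh, The length of a cut locus on a surface and Ambrose's
problem, \emph{J. Differential Geom.} 43 (1996), 642--651.

\bibitem[MT]{MT} T.~Miura and M.~Tanaka, Delta-convex structure of the
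singular set of distance functions, \emph{Comm. Pure Appl. Math.} 77 (2024);
arXiv:2204.10449.

\bibitem[S]{S} Z.~Shen, \emph{Lectures on Finsler Geometry}, World Scientific,
2001.

\bibitem[ShT]{ShT} K.~Shiohama and M.~Tanaka, Cut loci and distance spheres on
Alexandrov surfaces, \emph{S\'emin. Congr.} 1, Soc. Math. France, 1996,
531--559.

\bibitem[ST]{ST} S.~V.~Sabau and M.~Tanaka, The cut locus and distance
function from a closed subset of a Finsler manifold, \emph{Houston J. Math.}
42 (2016), 1157--1197.

\bibitem[T]{T} M.~Tanaka, The singular locus of an almost distance function,
arXiv:1803.04121.

\bibitem[TS]{TS} M.~Tanaka and S.~V.~Sabau, The cut locus and distance
function from a closed subset of a Finsler manifold, preprint, 2012,
arXiv:1207.0918.

\bibitem[Z]{Z} L.~Zaj\'{\i}\v{c}ek, On the differentiation of convex functions
in finite and infinite dimensional spaces, \emph{Czechoslovak Math. J.} 29
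(1979), 340--348.

\end{thebibliography}

\end{document}
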